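\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\HBC}{\operatorname{HBC}}
\newcommand{\cHBC}{\operatorname{cHBC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}

\title[Bisectional Curvature on Total Spaces]{A Short Proof of the
Bisectional Curvature Criteria for Total Spaces of Holomorphic Vector
Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

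\begin{abstract}
X.~Wang determined when the total space of a holomorphic vector bundle
over a compact complex manifold carries a complete K\"ahler metric of
positive, nonnegative or negative holomorphic bisectional curvature, and
gave necessary conditions in the nonpositive case. We give a short proof
of this theorem. In the nonnegative case, heat deformation and de Rham
splitting are replaced by a Liouville theorem for plurisubharmonic
functions, which comes from one linear elliptic equation on the base. In
the negative case, we show that $K\pi^*\omega_M+\ddb e^{|v|^2}$ is a
metric of the required kind for every large $K$. We also recover Wang's
normal form for the nonnegatively curved metrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Throughout, $\pi\colon E\to M$ is a holomorphic vector bundle of rank
$r\ge1$ over a connected compact complex manifold, $N=\Tot(E)$, and $M$
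is identified with the zero section. The problem is to read off from $M$
and $E$ which signs the holomorphic bisectional curvature ($\HBC$) of a
complete K\"ahler metric on $N$ can have.

\smallskip
\textbf{Notation.} As in \cite{Wang}, the symbols $\cHBC_{>0}$,
$\cHBC_{\ge0}$, $\cHBC_{\le0}$ and $\cHBC_{<0}$ stand for the existence
of a complete K\"ahler metric whose bisectional curvature has the
indicated sign. The bundle $E$ is \emph{unitary flat} if some Hermitian
metric on it has zero Chern curvature. Equivalently,
\begin{equation}\label{flat}
N\cong(\widetilde M\times\C^r)/\Gamma,\qquad \Gamma=\pi_1(M),
\end{equation}
as bundles over $M$, where $\Gamma$ acts on $\C^r$ by a unitary
representation.
\smallskip

Vector bundles enter the study of $\HBC\ge0$ through Yau's proposed
K\"ahler analogue of the soul theorem \cite{Yau}. Ni and Tam \cite{NT}
obtained structure theorems in this direction by deforming Busemann
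functions under the heat flow. Wu and Yang treated $\HBC\ge0$ for bundles
over elliptic curves \cite{WY1}, and constructed metrics with $\HBC<0$ on
certain sums of negative line bundles \cite{WY2}. Wang then obtained the
following general result, of which we give a new proof.

\begin{theorem}[{Wang \cite[Theorem~1.1]{Wang}}]\label{main1}
The following statements hold.
\begin{enumerate}
\item If $\dim M>0$, then $N$ does not have $\cHBC_{>0}$.
\item For $N$ to have $\cHBC_{\ge0}$, it is necessary and sufficient that
$M$ have $\cHBC_{\ge0}$ and $E$ be unitary flat.
\item For $N$ to have $\cHBC_{\le0}$, it is necessary that $M$ have
$\cHBC_{\le0}$ and $E$ be Griffiths seminegative.
\item For $N$ to have $\cHBC_{<0}$, it is necessary and sufficient that
$M$ have $\cHBC_{<0}$ and $E$ be Griffiths negative.
\end{enumerate}
\end{theorem}

The converse of (3) is false by \cite[Section~6]{Wang}; we do not revisit
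that example.

\begin{remark}
The proof of (1) and (2) in \cite{Wang} rests on the Ni--Tam theory: the
heat deformation of the Busemann function, its parallel null
distribution, its growth along rays, and the rigidity of harmonic
functions of linear growth. A de Rham splitting and a homological
argument follow. We use none of these. All we need from noncompact
geometry is H.~Wu's classical observation that Busemann functions are
plurisubharmonic \cite{Wu}. The new ingredient,
Proposition~\ref{liouville}, is proved by the Fredholm alternative on $M$
and the maximum principle. It is a plurisubharmonic counterpart of the
Bochner-type results for holomorphic tensors in \cite{KW,CDP}, and its
barrier plays the role of a metric of positive mean curvature, as studied
in \cite{LZZ}.
\end{remark}

\begin{remark}
For (4), Wang uses Calabi's ansatz \cite{Calabi} with potential
$s+bs^2+As^k$, where $s=|v|^2$. The curvature of each power of $s$ is
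computed, the parameters are chosen in turn, and the radial direction
needs a separate argument. We keep the ansatz and Wang's dilation
estimate \eqref{dilation}, but take the potential $e^s$ and one large
multiple of the base metric. Enlarging the base metric is a familiar
device for compact fibrations \cite{Cheung,Wan}. Over a point our metric
is the known one with potential $e^{|z|^2}$; see \cite{Seshadri} for
negatively curved metrics on $\C^r$.
\end{remark}

Once (2) is known, the description of all nonnegatively curved metrics
also follows quickly.

\begin{theorem}[{Wang \cite[Theorem~1.4]{Wang}}]\label{main2}
Let $g$ be a complete K\"ahler metric on $N$ with $\HBC\ge0$. Write $N$
as in \eqref{flat}, and let $\widetilde g_M$ be the lift of $g|_M$. Then
some automorphism of $N$ fixing $M$ pointwise pulls $g$ back to
$(\widetilde g_M\oplus g_0)/\Gamma$, where $g_0$ is a $\Gamma$-invariant
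complete K\"ahler metric on $\C^r$ with $\HBC\ge0$. Every such quotient
of a product is complete and has $\HBC\ge0$.
\end{theorem}

\subsection{Organization of this paper}
Section~\ref{sec2} recalls the standard curvature formulas and derives
(3) and the necessity in (4), exactly as in \cite{Wang}.
Section~\ref{sec3} proves (1) and (2). Section~\ref{sec4} proves
Theorem~\ref{main2} and is not needed for Theorem~\ref{main1}.
Section~\ref{sec5} proves the sufficiency in (4).

\section{Curvature Formulas and First Obstructions}\label{sec2}

Tangent vectors are of type $(1,0)$. We write $\nabla$ and $\Theta$ for
the Chern connection and curvature of a Hermitian holomorphic bundle, and
$R$ for the curvature tensor of a K\"ahler metric. A holomorphic section
$\sigma$ along a holomorphic curve $x(t)$ satisfies the Bochner formula
\begin{equation}\label{bochner}
\partial_t\partial_{\bar t}|\sigma|^2
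=|\nabla_t\sigma|^2-\langle\Theta(x_t,\overline{x_t})\sigma,\sigma\rangle .
\end{equation}
If $S\subset V$ is a holomorphic subbundle with second fundamental form
$\Pi_X\colon S\to S^\perp\cong V/S$, the Gauss--Codazzi formulas
\cite[Chapter~I, \S6]{Kobayashi} read
\begin{align}
\langle\Theta^S(X,\overline X)v,v\rangle
&=\langle\Theta^V(X,\overline X)v,v\rangle-|\Pi_Xv|^2
&& (v\in S),\label{sub}\\
\langle\Theta^{V/S}(X,\overline X)v,v\rangle
&=\langle\Theta^V(X,\overline X)v,v\rangle+|\Pi_X^*v|^2
&& (v\in S^\perp).\label{quot}
\end{align}

\begin{proof}[Proof of Theorem~\ref{main1}(3) and of the necessity in (4)]
Apply \eqref{sub} to the two holomorphic subbundles $T^{1,0}M$ and
$E\cong\ker d\pi|_M$ of $T^{1,0}N|_M$. The induced K\"ahler metric on $M$
is complete because $M$ is compact.
\end{proof}

For the opposite sign we use the quotient formula.

\begin{lemma}\label{normal}
Let $P$ be a complex submanifold of a K\"ahler manifold with $\HBC\ge0$.
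Its normal bundle $\nu_P$, with the quotient metric, is Griffiths
semipositive. If $\tr\Theta^{\nu_P}\equiv0$, then the induced metric on
$P$ has $\HBC\ge0$, and the ambient curvature satisfies
$R(X,\overline X,v,\overline v)=0$ for $X$ tangent and $v$ normal to $P$.
\end{lemma}

\begin{proof}
Take $S=T^{1,0}P$. Both terms on the right of \eqref{quot} are
nonnegative, so both vanish if the trace does. In that case $\Pi=0$, and
\eqref{sub} gives the assertion about $P$.
\end{proof}

\section{The Nonnegative and Positive Cases}\label{sec3}

We quote one result, which is a consequence of the second variation
formula for arc length.

\begin{theorem}[H.~Wu \cite{Wu}]\label{wu}
Let $\gamma$ be a unit-speed ray in a connected complete noncompact
K\"ahler manifold with $\HBC\ge0$. Then the Busemann function
$b(x)=\lim_{t\to\infty}\bigl(t-d(x,\gamma(t))\bigr)$ is continuous and
plurisubharmonic.
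\end{theorem}

Rays exist in every such manifold, and $b$ is nonconstant since
$b(\gamma(t))=t$. We set this against the following Liouville theorem.
A \emph{flat factor} of a Hermitian holomorphic bundle is a parallel
complex subbundle on which $\Theta$ vanishes.

\begin{proposition}\label{liouville}
Let $F$ be a Griffiths semipositive Hermitian holomorphic bundle over a
connected compact K\"ahler manifold $M$. If $F$ has no nonzero flat
factor, then every continuous plurisubharmonic function $u$ on $\Tot(F)$
is constant.
\end{proposition}

\begin{proof}
\emph{Step 1: a linear equation.}
Put $A=\sum_i\Theta(e_i,\overline{e_i})\ge0$, where $(e_i)$ is a unitary
frame of $T^{1,0}M$. On Hermitian endomorphisms $Q$ of $F$, consider the
self-adjoint elliptic operator
\[
TQ=\nabla^*\nabla Q+AQ+QA .
\]
We have
\[
\int_M\tr(Q\,TQ)=\int_M\bigl(|\nabla Q|^2+2|A^{1/2}Q|^2\bigr).
\]
Thus, if $TQ=0$, the image of $Q$ is a parallel subbundle on which $A$
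vanishes. Each operator $\Theta(X,\overline X)$ lies between $0$ and
$|X|^2A$, so it vanishes there too. The image is therefore a flat factor,
and $Q=0$. By the Fredholm alternative there is a smooth Hermitian $Q$
with $TQ=\Id$.

\emph{Step 2: a barrier.}
Fix $c>0$, and on $\{|v|^2<c\}\subset\Tot(F)$ define
\[
\psi(v)=\langle Qv,v\rangle+\frac1{c-|v|^2}.
\]
Given $v\in F_p$ in this set, choose a local holomorphic section $\sigma$
with $\sigma(p)=v$ and $\nabla\sigma(p)=0$. Let
\[
\Delta=-\nabla^*\nabla
=\sum_i\bigl(\nabla^2_{e_i,\overline{e_i}}+\nabla^2_{\overline{e_i},e_i}\bigr).
\]
Since $\sigma$ is holomorphic, $\Delta\sigma=-A\sigma$. The Leibniz rule
gives, at $p$,
\[
\Delta\langle Q\sigma,\sigma\rangle=-\langle(TQ)v,v\rangle=-|v|^2,\qquad
\Delta|\sigma|^2=-2\langle Av,v\rangle\le0,\qquad d|\sigma|^2=0 .
\]
Hence
\begin{equation}\label{barrier}
\Delta(\psi\circ\sigma)(p)\le-|v|^2 .
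\end{equation}

\emph{Step 3: the maximum principle.}
Let $\varepsilon>0$. Since $\psi\to+\infty$ as $|v|^2\to c$, the function
$u-\varepsilon\psi$ attains its maximum on $\{|v|^2<c\}$ at some
$v\in F_p$. Take $\sigma$ as in Step~2. Up to an additive constant, the
smooth function $\varepsilon\psi\circ\sigma$ touches the plurisubharmonic
function $u\circ\sigma$ from above at $p$. By the sub-mean-value
inequality on small discs, its Levi form at $p$ is nonnegative. So
$\Delta(\psi\circ\sigma)(p)\ge0$, and \eqref{barrier} forces $v=0$.
Consequently
\[
u-\varepsilon\psi\le\max_M u\qquad\text{on }\{|v|^2<c\}.
\]
Letting $\varepsilon\to0$ and then $c\to\infty$ shows that $u\le\max_Mu$
everywhere. A plurisubharmonic function that attains its maximum on a
connected manifold is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(1) and (2)]
Suppose $N$ has a complete K\"ahler metric with $\HBC\ge0$. Give $M$ the
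induced metric and $E\cong\nu_M$ the quotient metric, which is Griffiths
semipositive by Lemma~\ref{normal}. Let $E_0\subset E$ be a flat factor
of maximal rank, and put
\[
F=E_0^\perp,\qquad P=\Tot(F)\subset N .
\]
The subbundle $F$ is parallel, hence holomorphic and Griffiths
semipositive, and it has no nonzero flat factor. By
Proposition~\ref{liouville},
\begin{equation}\label{star}
\text{every continuous plurisubharmonic function on $P$ is constant.}
\end{equation}

The normal bundle $\nu_P$ is the pullback of $E/F\cong E_0$. It therefore
carries a flat metric $k_0$, besides the quotient metric $k$ coming from
$N$. The smooth function $\log(\det k_0/\det k)$ on $P$ has Levi form
$\tr\Theta^{k}$, which is nonnegative by Lemma~\ref{normal}. By
\eqref{star} this function is constant, so $\tr\Theta^{k}\equiv0$.
Lemma~\ref{normal} now shows that $P$ has $\HBC\ge0$. Being closed in
$N$, it is complete. If $F\ne0$, then $P$ is noncompact, and
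Theorem~\ref{wu} contradicts \eqref{star}.

Hence $F=0$. This means that $E=E_0$ is unitary flat and that $M=P$ has
$\HBC\ge0$. Lemma~\ref{normal} also gives
$R(X,\overline X,v,\overline v)=0$ for $X$ tangent and $v$ normal to $M$,
which proves (1).

For the sufficiency in (2), lift a metric with $\HBC\ge0$ to
$\widetilde M$ and take its product with the Euclidean metric on $\C^r$.
This product is complete, has $\HBC\ge0$, and descends to the quotient
\eqref{flat}.
\end{proof}

\section{The Normal Form in the Nonnegative Case}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{main2}]
Lift $g$ to $\widetilde N=\widetilde M\times\C^r$. Let
$w=(w^1,\dots,w^r)$ be the second projection, and set
\[
\mathcal D=\ker dw,\qquad \varphi=\sum_\alpha|dw^\alpha|_g^2 .
\]
The function $\varphi$ is $\Gamma$-invariant. The cotangent bundle is
Griffiths seminegative, so \eqref{bochner} gives
$\partial\overline\partial\varphi(X,\overline X)\ge
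\sum_\alpha|\nabla_Xdw^\alpha|^2$. For each $c>0$, the Lebesgue integral
$x\mapsto\int_{|w|<c}\varphi(x,w)$ is thus a $\Gamma$-invariant
plurisubharmonic function on $\widetilde M$. It is constant because $M$
is compact. Therefore $\nabla_Xdw^\alpha=0$ for all $X\in\mathcal D$. The
Hessian $\nabla dw^\alpha$ is symmetric and of type $(2,0)$, so
$(\nabla_Ydw^\alpha)(X)=0$ for all $Y$ and all $X\in\mathcal D$. Thus
$\mathcal D$ is parallel.

By the de Rham theorem for complete simply connected K\"ahler manifolds
\cite[Chapter~IX, \S8]{KN}, $\widetilde N$ is the K\"ahler product of the
leaf $\widetilde M=\{w=0\}$ of $\mathcal D$ and a leaf $L$ of
$\mathcal D^\perp$. Let $p\colon\widetilde N\to\widetilde M$ be the
projection of this product. The leaves of $\mathcal D$ are the fibers of
$w$, so $w\colon L\to\C^r$ is a holomorphic bijection. It carries $g|_L$
to a complete K\"ahler metric $g_0$ with $\HBC\ge0$, and
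\[
\Psi=(p,w)\colon(\widetilde N,g)\longrightarrow
(\widetilde M\times\C^r,\ \widetilde g_M\oplus g_0)
\]
is a biholomorphic isometry fixing $\widetilde M$ pointwise. Deck
transformations preserve $\mathcal D^\perp$ and $\widetilde M$, so $p$ and
$\Psi$ are $\Gamma$-equivariant. Hence $g_0$ is $\Gamma$-invariant, and
$\Psi^{-1}$ descends to the required automorphism. The last assertion
holds because completeness and $\HBC\ge0$ pass to products and to
quotients by deck groups.
\end{proof}

\section{The Negative Case}\label{sec5}

Fix a K\"ahler form $\omega_M$ with $\HBC<0$ and a Griffiths negative
metric on $E$. On $N$ put
\[
s(v)=|v|^2,\qquad \chi=\ddb s,\qquad
\beta=\ddb e^s=e^s\bigl(\chi+\sqrt{-1}\,\partial s\wedge\overline\partial s\bigr).
\]
By \eqref{bochner}, $\chi$ is semipositive on $N$, positive on vertical
vectors, and positive definite on $N\setminus M$. So for $K\ge1$,
\[
\omega_K=K\pi^*\omega_M+\beta
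\]
is a K\"ahler form. Since
$\omega_K\ge\sqrt{-1}\,\partial s\wedge\overline\partial s$, the proper
function $s$ has bounded gradient, and $\omega_K$ is complete. The next
result therefore finishes the proof of Theorem~\ref{main1}.

\begin{theorem}[Sufficiency in Theorem~\ref{main1}(4)]\label{neg}
The metric $\omega_K$ has $\HBC<0$ for all large $K$.
\end{theorem}

We use a form of the curvature condition that is linear in the metric.
Let $f(t,\tau)$ be a holomorphic map germ at $0\in\C^2$, and write
$X=f_t(0)$ and $Y=f_\tau(0)$. For a closed real $(1,1)$-form $\eta$ on
the target, locally equal to $\ddb\Phi$, set
\[
D_\eta(f)=\partial_t\partial_{\bar t}\partial_\tau\partial_{\bar\tau}
(\Phi\circ f)(0).
\]
This is linear in $\eta$ and symmetric in $t$ and $\tau$. In coordinates
it is a smooth function of the values of $f,f_t,f_\tau,f_{t\tau}$ at $0$,
which we call the \emph{jet} of $f$. If $\eta$ is K\"ahler, then
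\eqref{bochner}, applied to the section $f_\tau$, gives
\begin{equation}\label{test}
D_\eta(f)=|\nabla_tf_\tau(0)|_\eta^2-R^\eta(X,\overline X,Y,\overline Y).
\end{equation}
Given $X$ and $Y$, we can choose $f_{t\tau}(0)$ to make the first term
vanish. Hence $\eta$ has $\HBC<0$ exactly when $D_\eta(f)>0$ for all $f$
with $X,Y\ne0$. For our metrics,
\begin{equation}\label{split}
D_{\omega_K}(f)=K\,D_{\omega_M}(\pi\circ f)+D_\beta(f),\qquad
D_{\omega_M}(\pi\circ f)\ge0 .
\end{equation}
We show that the last term of the sum is positive in two situations: far
from the zero section, and when the first term vanishes.

\begin{lemma}\label{far}
There is $C>0$ such that $D_\beta(f)>0$ whenever $X,Y\ne0$ and
$s(f(0))>C$.
\end{lemma}

\begin{proof}
Multiplication by $\lambda>0$ in the fibers pulls $\chi$ back to
$\lambda^2\chi$, and $\{s=1\}$ is compact. So there is $C>0$ with
\begin{equation}\label{dilation}
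R^\chi(X,\overline X,Y,\overline Y)\le\frac Cs\,|X|_\chi^2|Y|_\chi^2
\qquad\text{on }N\setminus M .
\end{equation}
Let $s_0=s(f(0))>C$. Choose Bochner normal coordinates $z$ for $\chi$
centered at $f(0)$, so that
\[
s=2\operatorname{Re}\phi+|z|^2-\tfrac14R^\chi(z,\overline z,z,\overline z)
+O(|z|^5)
\]
with $\phi$ holomorphic. (In the Taylor expansion of $s$, collect the
pure terms into $2\operatorname{Re}\phi$, and remove the terms of
bidegree $(2,1)$ and $(3,1)$ and their conjugates by a polynomial change
of coordinates.) Exponentiating gives
\[
e^s=|e^\phi|^2+\sum_i|e^\phi z^i|^2
+e^{s_0}\Bigl(\tfrac12|z|^4-\tfrac14R^\chi(z,\overline z,z,\overline z)\Bigr)
+O(|z|^5).
\]
A term $|G|^2$ with $G$ holomorphic contributes
$|(G\circ f)_{t\tau}(0)|^2\ge0$ to $D_\beta(f)$. In the quartic term only
the linear part $tX+\tau Y$ of $f$ matters. Thus
\[
D_\beta(f)\ge e^{s_0}\Bigl(|X|_\chi^2|Y|_\chi^2+|\langle X,Y\rangle_\chi|^2
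-R^\chi(X,\overline X,Y,\overline Y)\Bigr),
\]
which is positive by \eqref{dilation}.
\end{proof}

\begin{lemma}\label{vertical}
If $X,Y\ne0$ and $D_{\omega_M}(\pi\circ f)=0$, then $D_\beta(f)>0$.
\end{lemma}

\begin{proof}
Put $x=\pi\circ f$. Since $\omega_M$ has $\HBC<0$, formula \eqref{test}
shows that at $0$ we have $\nabla_tx_\tau=0$, and $x_t=0$ or $x_\tau=0$.
By symmetry assume $x_t(0)=0$; then $x_{t\tau}(0)=0$ in any coordinates.
Without changing the jet of $f$, we may therefore assume that $x=x(\tau)$
and
\[
f(t,\tau)=a(\tau)+t\,b(\tau),
\]
where $a$ and $b$ are holomorphic sections of $E$ along $x(\tau)$. Here
$b(0)=X\ne0$.

Let $c_k=\partial_t(a+tb)^{\otimes k}|_{t=0}$, a holomorphic section of
$E^{\otimes k}$ along $x(\tau)$. In particular $c_1=b$ and
$c_2=a\otimes b+b\otimes a$. The series
$e^{s\circ f}=\sum_k|(a+tb)^{\otimes k}|^2/k!$ converges locally with all
derivatives, so by \eqref{bochner},
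\[
D_\beta(f)=\sum_{k\ge1}\frac1{k!}\Bigl(|\nabla_\tau c_k|^2
-\langle\Theta^{E^{\otimes k}}(x_\tau,\overline{x_\tau})c_k,c_k\rangle\Bigr)
\Big|_{\tau=0}.
\]
Every term is nonnegative, because tensor powers of $E$ are Griffiths
seminegative. Suppose they all vanish. Since $E$ is Griffiths negative
and $b(0)\neq0$, the term $k=1$ gives $x_\tau=0$ and $\nabla_\tau b=0$ at
$0$. The term $k=2$ then gives
$\nabla_\tau a\otimes b+b\otimes\nabla_\tau a=0$, so $\nabla_\tau a=0$ at
$0$. Together with $x_\tau(0)=0$, this says that $Y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
Using the norm and connection of $\omega_1$, identify jets with triples
$(X,Y,Z)\in(T^{1,0}N)^{\oplus3}$, where $Z=\nabla_tf_\tau(0)$. For
$K\ge1$ consider the closed set of jets
\[
\mathcal J_K=\{\,|X|=|Y|=1,\ D_{\omega_K}(f)\le0\,\}.
\]
By \eqref{split} these sets decrease as $K$ increases. The set
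$\mathcal J_1$ is compact: it lies over $\{s\le C\}$ by Lemma~\ref{far},
and on it $|Z|^2\le R^{\omega_1}(X,\overline X,Y,\overline Y)$ by
\eqref{test}. A jet belonging to every $\mathcal J_K$ would have
$D_{\omega_M}(\pi\circ f)=0$ and $D_\beta(f)\le0$, which
Lemma~\ref{vertical} excludes. Hence $\mathcal J_K$ is empty for all
large $K$. By \eqref{test}, $\omega_K$ then has $\HBC<0$.
\end{proof}

\end{document}
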